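\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\MeV}{\,{\rm MeV}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}

\title{Dark matter scattering in neutron stars: two-sided bounds on collective effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Collective effects can suppress the scattering of light dark matter in a neutron star by orders of magnitude. Their size depends on the unknown phase of the core, and the available model-independent results are upper limits, which cannot guarantee a signal. We derive a lower limit for a dark photon mediator. It uses the known response of the degenerate leptons and one hadronic input, an upper limit on the plasma frequency. Among all hadronic media obeying this limit, an ideal London superconductor gives the smallest transverse scattering rate. This holds for all dark matter masses, velocities and mediator masses, to all orders in the strong interactions, and also for energy loss and capture. We then use lepton damping to strengthen the Kramers-Kronig upper bound. For a heavy mediator and small dark matter momentum $p$, this bound falls from $p^5$ to $p^7$ times a logarithm, matching the power in our lower bound. For capture, it no longer requires the absence of anti-screening. Finally, for a vector mediator that couples to muons but not electrons, screening cannot remove more than half of the free muon scattering rate.}

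\begin{document}
\maketitle

\section{Introduction}

Dark matter (DM) falling onto a neutron star (NS) arrives at a large fraction of the speed of light. If it scatters, it can be captured, and can keep an old star warmer than it would otherwise be~\cite{heating}. To turn a temperature measurement into a statement about DM couplings, we need the scattering rate in matter whose composition is not known.

When the momentum transfer is small, this rate cannot be found by adding up collisions with individual particles. DeRocco, Galanis and Lasenby~\cite{dgl} expressed it through the in-medium self-energy of the mediator, and found large departures from particle-by-particle rates for DM lighter than about $100\MeV$. For NSs they obtained two results. One was an estimate from a model of free Fermi gases, which they cautioned against using to set constraints. The other was an upper bound for a dark photon mediator, extending the Kramers-Kronig argument of Lasenby and Prabhu~\cite{lp}. This bound assumes that the medium does not anti-screen static fields, which ordered media can do~\cite{dkm}. More recently, Barker et al.~\cite{barker} strengthened the laboratory version of the bound by adding the $f$-sum rule and a model of the static dielectric function. For energy transfers below the plasma frequency of a conductor, their bounds do not improve on the Kramers-Kronig one.

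All of these bounds limit the rate from above. Excluding a DM model requires a limit from below, and we are not aware of one that allows for arbitrary hadronic screening. The obvious candidate, the scattering rate on leptons~\cite{bell}, is not a lower limit, since the hadrons screen the field that the leptons see.

In this paper we show that the leptons do guarantee a rate, and determine it. Our main result, Eq.~\eqref{eq_lower}, is that the transverse rate is smallest when the hadrons form an ideal superconductor. Since this medium attains the bound, the inequality is optimal. We also obtain an upper bound, Eq.~\eqref{eq_upper}, which contains that of~\cite{dgl} as a special case and is parametrically stronger at small DM masses.

Several ingredients are due to others. Dynamical screening of transverse photons, and its modification by proton superconductivity, are familiar from calculations of NS transport and particle emission in specific models~\cite{hp,sy,fiorillo}. Limits on a response in terms of a known dissipation are used in photonics~\cite{miller,yang}, and general positivity properties of in-medium propagators are studied in~\cite{creminelli}. One step of our proof is a lemma of Gesztesy, Makarov and Motovilov~\cite{gmm} on products of Herglotz functions. The new step is a factorization of the photon propagator that makes this lemma applicable.

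Section~\ref{sec_rates} sets up the rates and states our assumptions. Sections~\ref{sec_lower} and~\ref{sec_upper} give the lower and upper bounds, and Section~\ref{sec_ns} applies them to NS cores. We conclude in Section~\ref{sec_conc}. Appendix~\ref{app_comp} proves the comparison inequality behind the lower bound, while Appendices~\ref{app_lep} and~\ref{app_ps} contain the lepton self-energies and phase space integrals.

\section{Scattering rates and photon propagators}
\label{sec_rates}

Consider a DM particle with mass $m_\chi$, energy $E$, momentum $p$ and velocity $v$. It couples with strength $g_\chi$ to a dark photon of mass $m_X$ and kinetic mixing $\kappa$. We write the four-momentum transfer as $Q=(\omega,\mathbf q)$, with $u\equiv\omega/q$ and $|Q^2|=q^2-\omega^2$. The kinematically allowed region is
\begin{equation}
0<q<2p,\qquad 0<\omega<W(q)\equiv E-\sqrt{m_\chi^2+(p-q)^2}\le vq .
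\end{equation}
In a cold medium, at leading order in $\kappa g_\chi$, the rates of~\cite{dgl} (Appendix A) take the form
\begin{equation}
\Gamma[h]=\frac{\kappa^2g_\chi^2}{8\pi^2Ep}\int_0^{2p}dq\,q\int_0^{W}d\omega\,h(\omega)\,\FF^2\left(A_L\Imag D_L+A_T\Imag D_T\right).
\label{eq_rate}
\end{equation}
Here $\FF=|Q^2|/(|Q^2|+m_X^2)$, and the Coulomb gauge photon propagators are
\begin{equation}
D_L=\frac{-1}{q^2\epsilon(\omega,q)},\qquad D_T=\frac{1}{q^2-\omega^2+\Pi_T(\omega,q)},
\end{equation}
with $\epsilon$ the longitudinal dielectric function. The DM current gives
\begin{equation}
A_L=(2E-\omega)^2-\delta q^2,\qquad
A_T=|Q^2|\left(\frac{(2E-\omega)^2}{q^2}-1+2\delta\right)-4m_\chi^2 ,
\label{eq_A}
\end{equation}
where $\delta=0$ for a complex scalar and $\delta=1$ for a Dirac fermion. Both are non-negative in the allowed region. We denote the two terms in Eq.~\eqref{eq_rate} by $\Gamma_L$ and $\Gamma_T$.

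The weight $h=1$ gives the total scattering rate, and $h=\omega$ gives the energy loss rate. The capture rate of an optically thin star is~\cite{dgl}
\begin{equation}
C=n_\chi\left\langle\frac{1}{v_\infty}\right\rangle\int dV\,\frac{v}{B}\,\Gamma[h],\qquad
h(\omega)=\frac{\int_0^{\sqrt B\omega}dE_K\,f_\infty(E_K)}{\int_0^\infty dE_K\,f_\infty(E_K)} .
\label{eq_capture}
\end{equation}
In this expression $B=g_{00}$, $v=\sqrt{1-B}$ is the escape velocity, $n_\chi$ and $v_\infty$ are the halo density and speed, and $f_\infty$ is the direction-averaged halo phase space density at kinetic energy $E_K$.

\subsection{Lepton damping}
\label{sec_damp}

We assume that the region of interest contains a uniform, degenerate lepton gas with chemical potential $\mu$, and that the temperature and magnetic field are negligible. The leptons are weakly coupled, so we treat them at leading order in $\alpha$. Their one-loop transverse self-energy $\Pi_\ell$ is known, and we write
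\begin{equation}
D_T^{-1}=K+\Pi_h,\qquad K\equiv q^2-\omega^2+\Pi_\ell .
\end{equation}
This defines $\Pi_h$, which contains everything else, to all orders in the strong interactions.

The leptons absorb spacelike photons by Landau damping. We define $\gamma_T=-\Imag\Pi_\ell$, and let $\gamma_L$ be the lepton contribution to $\Imag(q^2\epsilon)$. For ultra-relativistic electrons and $q\ll\mu$,
\begin{equation}
\gamma_L=2au,\qquad\gamma_T=au(1-u^2),\qquad a\equiv\alpha\mu^2 .
\label{eq_gamma}
\end{equation}
Appendix~\ref{app_lep} gives the general expressions.

The absorptive part of the full self-energy is a sum of non-negative terms, one for each final state. Lepton particle-hole pairs contribute $\gamma_{L,T}$, so
\begin{equation}
\Imag D_i\ge\gamma_i|D_i|^2,\qquad i=L,T .
\label{eq_passive}
\end{equation}
The rest of the medium need not be homogeneous or isotropic for this to hold (Appendix~\ref{app_inhom}).

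\subsection{The hadronic response}
\label{sec_had}

In a stable medium, $D_T$ has the spectral representation
\begin{equation}
D_T(z)=\int_0^\infty\frac{d\rho(s)}{s-z},\qquad z=\omega^2,\qquad d\rho=\frac1\pi\Imag D_T\,ds\ge0 .
\label{eq_spec}
\end{equation}
As in the usual sum rules, QED is understood to have a cutoff below its Landau pole. We separate the hadronic excitations below some $s_1>q^2$ by writing
\begin{equation}
\Pi_h(z)=R(z)-\Sigma(z),\qquad\Sigma(z)=\int_0^{s_1}\frac{d\tau(s)}{s-z},\qquad d\tau=-\frac1\pi\Imag\Pi_h\,ds .
\label{eq_kubo}
\end{equation}
Eq.~\eqref{eq_passive} implies that $\tau\ge0$. Otherwise, we leave $\tau$ arbitrary. It may describe particle-hole continua, phonons, pair breaking, spin waves, or the modes of a condensate.

The remainder $R$ is real for spacelike momenta. Our one quantitative assumption about the hadrons, which is needed only for the lower bound, is
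\begin{equation}
-\Real K\le R\le M^2\qquad\text{for }0<\omega<q ,
\label{eq_hyp}
\end{equation}
where $M$ may depend on $q$.

To see what this means, suppose that the hadrons are described by a non-relativistic Hamiltonian. We can then take $s_1=\infty$, and Eq.~\eqref{eq_kubo} is the Kubo formula, with $R$ the diamagnetic term. This is the square of the hadronic plasma frequency, a positive constant fixed by the $f$-sum rule. Since $\Real K>0$ (Appendix~\ref{app_real}), Eq.~\eqref{eq_hyp} says only that this plasma frequency is at most $M$.

For protons with local, charge-conserving potentials, $R=e^2n_p/m_p$ in every phase, which is $(12\MeV)^2$ at $n_p=0.2\,{\rm fm}^{-3}$. Exchange currents multiply this by the usual enhancement factor in the dipole sum rule. For free relativistic fermions, $R$ is again the squared plasma frequency, up to terms of order $\alpha q^2$. Three massless quark flavours give $8\alpha\mu_q^2/(3\pi)$, which is $(47\MeV)^2$ at $\mu_q=600\MeV$. Muons can either be included in $\Pi_\ell$ or counted in $\Pi_h$, where they add $(15\MeV)^2$ at $\mu=300\MeV$.

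Some input of this kind is unavoidable. A lossless plasma with arbitrarily large plasma frequency would expel the field completely, and the rate would vanish.

\section{Lower bounds}
\label{sec_lower}

An ideal London superconductor has no low-lying transverse excitations, so its self-energy is a constant. With $\Pi_h=M^2$, the photon propagator is
\begin{equation}
D_*=\frac{1}{K+M^2},\qquad\Imag D_*=\frac{\gamma_T}{(\Real K+M^2)^2+\gamma_T^2}.
\end{equation}
It is not true that $\Imag D_T\ge\Imag D_*$ at each frequency. A hadronic resonance makes $|D_T|$ arbitrarily small at the resonant frequency, and extra damping reduces $\Imag D_T$ wherever the photon is already overdamped. However, causality requires such deficits to be compensated at lower frequencies. The precise statement is that every medium satisfying Eqs.~\eqref{eq_passive}, \eqref{eq_spec} and~\eqref{eq_hyp} obeys
\begin{equation}
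\int_0^qd\omega\,w\Imag D_T\ \ge\ \int_0^qd\omega\,w\Imag D_*
\quad\text{if }w\ge0\text{ and }\frac{w(\omega)}{\omega|Q^2|}\text{ is non-increasing.}
\label{eq_major}
\end{equation}
This is proved in Appendix~\ref{app_comp}.

The DM scattering kernel has exactly this property. From Eq.~\eqref{eq_A},
\begin{equation}
\frac{A_T}{|Q^2|}=\frac{(2E-\omega)^2}{q^2}-1+2\delta-\frac{4m_\chi^2}{q^2-\omega^2}
\label{eq_mono}
\end{equation}
decreases with $\omega$, and $\FF^2$ is non-increasing for every $m_X$. The weight $w=h\FF^2A_T\,\Theta(W-\omega)$ is therefore admissible whenever $h(\omega)/\omega$ is non-increasing. Since $\Gamma_L\ge0$, we obtain our main result,
\begin{equation}
\boxed{\ \Gamma[h]\ge\Gamma_T[h]\ge\Gamma_*[h]\equiv\frac{\kappa^2g_\chi^2}{8\pi^2Ep}\int_0^{2p}dq\,q\int_0^Wd\omega\,\frac{h\,\FF^2A_T\,\gamma_T}{(\Real K+M^2)^2+\gamma_T^2}\ }
\label{eq_lower}
\end{equation}
No expansion in the DM mass, its velocity or the mediator mass has been made. In particular, $m_X=0$ covers millicharged DM.

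The condition on $h$ holds for the total rate and for the energy loss rate. For capture, it holds whenever $f_\infty$ is non-increasing, since $h$ is then concave with $h(0)=0$. This includes a Maxwellian halo with one-dimensional dispersion $v_0$, seen by a star moving at $v_\star\le\sqrt3\,v_0$.\footnote{The direction average is proportional to $e^{-v_\infty^2/2v_0^2}\sinh(x)/x$, with $x=v_\infty v_\star/v_0^2$. This is non-increasing for $v_\star^2\le3v_0^2$, because $\coth x-1/x\le x/3$.} The Milky Way values used in~\cite{dgl}, $v_0=160\,{\rm km/s}$ and $v_\star=240\,{\rm km/s}$, satisfy this condition. For other halos, we replace $h$ by the smaller weight $\omega\inf_{\omega'\le\omega}h(\omega')/\omega'$.

\subsection{Saturation}

The second inequality in Eq.~\eqref{eq_lower} is an equality when $\Pi_h=M^2$. Thus $\Gamma_*$ is the exact minimum of the transverse rate over the media we allow.

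The same medium can also come close to saturating the bound on the total rate. Take its longitudinal response to be that of a cold plasma, which contributes $-M^2/\omega^2$ to $\epsilon$. For a heavy mediator with $p\ll\mu$ and $M^2\gg a,p^2$, we have $D_L\simeq u^2/M^2$. At leading order in $v$, this gives (Appendix~\ref{app_ps})
\begin{equation}
\frac{\Gamma_L}{\Gamma_T}\simeq\frac{5v^2}{13(5+28\delta)} ,
\label{eq_ratio}
\end{equation}
which is $0.08v^2$ for scalar DM and $0.01v^2$ for fermionic DM. In this regime, no bound with our inputs can be appreciably stronger than Eq.~\eqref{eq_lower}.

In the opposite regime, $|Q^2|\gg M^2,a$, the propagator $D_*$ tends to its vacuum value. Then $\Gamma_*$ becomes the transverse part of the particle-by-particle rate on leptons.

\section{Upper bounds}
\label{sec_upper}

Lepton damping also limits how large the propagator can be. Since $\Imag D_i\le|D_i|$, Eq.~\eqref{eq_passive} gives
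\begin{equation}
\Imag D_i\le1/\gamma_i .
\label{eq_cap}
\end{equation}
The Kramers-Kronig relations give
\begin{equation}
\int_0^\infty\frac{d\omega}{\omega}\Imag D_i=\frac\pi2S_i,\qquad S_L=\frac{1}{q^2}\left(1-\frac{1}{\epsilon(0,q)}\right),\qquad S_T=D_T(0,q).
\end{equation}
The bound of~\cite{dgl} takes $S_i\le1/q^2$. It is saturated by putting all of this weight at a single frequency, which Eq.~\eqref{eq_cap} forbids.

To use both constraints, write $w\le\lambda/\omega+(w-\lambda/\omega)_+$, where $x_+=\max(x,0)$. Applying the sum rule to the first term and Eq.~\eqref{eq_cap} to the second, we find that for any $\lambda\ge0$,
\begin{equation}
\boxed{\ \int_0^Wd\omega\,w\Imag D_i\le\frac\pi2\lambda S_i+\int_0^W\frac{d\omega}{\gamma_i}\left(w-\frac\lambda\omega\right)_+\ }
\label{eq_upper}
\end{equation}
Taking $w=h\FF^2A_i$, and choosing $\lambda$ separately for each $q$ and polarization, bounds $\Gamma[h]$. Eq.~\eqref{eq_hyp} is not needed.

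The choice $\lambda=\max(\omega w)$ reproduces the bound of~\cite{dgl}, so the optimal $\lambda$ is never worse. The choice $\lambda=0$ removes $S_i$ altogether. Since $\gamma_i\propto\omega$ at small $\omega$, the remaining integral converges there if $h$ vanishes linearly, as it does for capture and energy loss. These rates are therefore bounded however strongly the medium anti-screens, provided that the leptons can absorb throughout the allowed region. For ultra-relativistic electrons, $p<\mu$ is sufficient.

For the total rate, suppose that $w\le w_0$ and $\gamma_i\ge a'u$ on $(0,W)$. Setting $\lambda=w_0W/(1+x)$ in Eq.~\eqref{eq_upper} gives
\begin{equation}
\int_0^Wd\omega\,w\Imag D_i\le w_0\frac{q}{a'}\ln(1+x),\qquad x\equiv\frac{\pi S_ia'W}{2q}.
\label{eq_log}
\end{equation}
For constant $w$, the sum rule alone gives the same expression with $x$ in place of $\ln(1+x)$. As $x\sim a/q^2$, the gain is parametric at small $q$, and anti-screening now enters only through a logarithm.

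The logarithm is physical. If $\Pi_h=0$, then $D_T^{-1}\simeq-iau$ for $q^2/a\ll u\ll1$. The transverse integral is then $w(0)(q/a)[\ln(a/q^2)+\OO(1)]$, which saturates Eq.~\eqref{eq_log} at leading order.

\section{Neutron stars}
\label{sec_ns}

\subsection{Light dark matter}

For $p\ll\mu$, both bounds have simple closed forms. We keep only the electrons in $\Pi_\ell$, neglect their mass, and take $M$ to be constant. Appendix~\ref{app_ps} then gives
\begin{align}
\Gamma&\ge\frac{16(5+28\delta)}{3465\pi^2}\,\frac{\kappa^2g_\chi^2}{(m_X^2+4p^2)^2}\,\frac{a\,v^3p^7}{(M^2+4p^2+av/5)^2},\label{eq_lowc}\\
\Gamma&\le\frac{32}{7\pi^2}\left(1+\frac{4+21\delta}{9}v^2\right)\frac{\kappa^2g_\chi^2}{m_X^4}\,\frac{p^7}{av}\,L .\label{eq_upc}
\end{align}
The logarithm $L$ depends on the quantity considered:
\begin{equation}
L=\ln\left(1+\frac{3Nav}{2p^2}\right)\quad\text{(total rate)},\qquad
L=1+\ln\frac{E-m_\chi}{\omega_0}\quad\text{(capture)}.
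\label{eq_L}
\end{equation}
Here $N$ is any upper limit on $q^2S_{L,T}$, so $N=1$ under the assumptions of~\cite{dgl}. The energy $\omega_0\sim m_\chi v_\infty^2$ is defined by $h\le\min(1,\omega/\omega_0)$. Eq.~\eqref{eq_lowc} is written for $h=1$, but the capture weight changes $\Gamma_*$ negligibly. It differs from $1$ only for $\omega\lesssim m_\chi v_\infty^2$, where $\Imag D_*\propto\omega$ is small.

For a heavy mediator and $p\to0$ at fixed $v$, both bounds scale as $m_\chi^7$. In the case of capture, $L$ does not depend on $m_\chi$, so this power is exact for every hadronic phase.

For comparison, the non-relativistic bound of~\cite{lp,dgl} is $4\kappa^2g_\chi^2p^5/(15\pi m_X^4)$. At small $v$, Eq.~\eqref{eq_upc} is this bound multiplied by $120p^2L/(7\pi av)$. In a NS core, where $a\sim(25\MeV)^2$, the closed form is the stronger of the two below momenta of a few MeV. At higher momenta one should use Eq.~\eqref{eq_upper} directly.

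As an example, take the core parameters of~\cite{dgl}, $\mu=300\MeV$ and $v=0.91$. We choose $M=50\MeV$, which accommodates the muons together with either the nucleonic or the quark matter value from Section~\ref{sec_had}. For Dirac DM with $m_\chi=10\MeV$ and a heavy mediator, we have $p\simeq22\MeV$ and $a\simeq657\MeV^2$. Eq.~\eqref{eq_lowc} gives $\Gamma\gtrsim900\MeV^5\,\kappa^2g_\chi^2/m_X^4$. In terms of the reference cross section $\sigma_e=\kappa^2e^2g_\chi^2\mu_{\chi e}^2/(\pi m_X^4)$, with $\mu_{\chi e}$ the DM-electron reduced mass, the mean free path obeys
\begin{equation}
\frac{v}{\Gamma}\le10\,{\rm km}\times\frac{6\times10^{-44}\,{\rm cm}^2}{\sigma_e} .
\end{equation}
Unlike an estimate from a model of the core, this cannot be weakened by pairing, condensation or strong correlations among the hadrons, as long as Eq.~\eqref{eq_hyp} holds.

The bounds are local. If the inner core has no leptons, as may happen for colour-flavour locked matter, we restrict the integral in Eq.~\eqref{eq_capture} to the layers that do contain them. The result is still a lower bound on $C$.

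\subsection{Muon-coupled mediators}

A dark photon can be screened efficiently because it couples in proportion to electric charge. Suppose instead that a vector mediator has different couplings $g_e$ and $g_\mu$ to electrons and muons, and arbitrary couplings to conserved hadronic currents. We can then obtain a lower bound with no hadronic input at all.

For either polarization, let $\Pi$ be the $2\times2$ self-energy matrix of the mediator and the photon. The total mediator self-energy of~\cite{dgl} is obtained by solving for the photon field $\phi$ induced by a unit mediator field. Its absorptive part is the absorptive part of $\Pi$ evaluated on the vector $(1,\phi)$. Keeping only the lepton terms, this is at least
\begin{equation}
\frac{\gamma_e}{e^2}|g_e-e\phi|^2+\frac{\gamma_\mu}{e^2}|g_\mu-e\phi|^2\ \ge\ \frac{(g_e-g_\mu)^2}{e^2}\,\frac{\gamma_e\gamma_\mu}{\gamma_e+\gamma_\mu},
\end{equation}
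where we have minimized over $\phi$. Physically, one electric field cannot cancel the forces on both species.

In beta equilibrium the two chemical potentials are equal, so $\gamma_\mu\le\gamma_e$ (Appendix~\ref{app_imag}). Consequently, for any weight $h\ge0$,
\begin{equation}
\Gamma[h]\ge\frac12\left(1-\frac{g_e}{g_\mu}\right)^2\Gamma^{\rm free}_\mu[h],
\end{equation}
where $\Gamma_\mu^{\rm free}$ is the Pauli-blocked rate on a free muon gas. For an $L_\mu-L_\tau$ mediator, collective effects can therefore reduce free gas rates, of the kind used in~\cite{gh,bell}, by at most a factor of two.

\section{Conclusions}
\label{sec_conc}

The weakly coupled leptons in a NS constrain the photon propagator much more tightly than causality alone. We have used them to bound the rate of dark photon mediated scattering from both sides, without choosing a phase for the hadronic matter. Given an upper limit on the hadronic plasma frequency, the smallest possible transverse rate is that of an ideal superconductor. This provides a definite, conservative rate with which NS observations can be interpreted.

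Some limitations remain. We have worked at leading order in the leptons' electromagnetic coupling, and the limit $M$ is an input, which we have not derived from QCD. The lower bound discards longitudinal scattering, so it is not saturated at large momentum transfers. The closed forms are also far apart. For Dirac DM at $v=0.91$, their ratio is about $140\,L\,(M^2+4p^2+av/5)^2/a^2$. Part of this gap reflects the real difference between normal and superconducting matter. Part comes from simplifying the integrals, and can be removed by using Eqs.~\eqref{eq_lower} and~\eqref{eq_upper} as they stand.

Since Eq.~\eqref{eq_major} concerns the photon propagator itself, it applies to any other process whose transverse kernel is admissible. A natural next step is to integrate the bounds over stellar profiles, and so obtain guaranteed heating rates for individual stars.

\appendix

\section{Comparison of spectral functions}
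\label{app_comp}

A Stieltjes function is one of the form
\begin{equation}
f(z)=f_\infty+\int_{[0,\infty)}\frac{d\nu(s)}{s-z},\qquad f_\infty\ge0,\quad\nu\ge0,\quad\int\frac{d\nu(s)}{1+s}<\infty .
\end{equation}
We call $f$ Herglotz if it is analytic, with $\Imag f\ge0$, for $\Imag z>0$. Sums of Herglotz functions are Herglotz, and so is $-1/f$. We use two standard characterizations~\cite{kk,ad}.
\begin{itemize}
\item[(S1)] A function is Stieltjes if and only if it is Herglotz, and is analytic and non-negative on the negative real axis.
\item[(S2)] A non-zero function is Stieltjes if and only if
\begin{equation}
f(z)=c\,\exp\int_0^\infty dt\,\xi(t)\left(\frac{1}{t-z}-\frac{1}{t+1}\right),\qquad c>0,\quad0\le\xi\le1 .
\label{eq_exp}
\end{equation}
In this case $\pi\xi(t)=\arg f(t+i0)$ almost everywhere.
\end{itemize}

\subsection{The comparison inequality}

Let $D$, $D_0$ and $\Sigma$ be Stieltjes functions with $D^{-1}=D_0^{-1}-\Sigma$, and let $\rho$, $\rho_0$ be the measures of $D$, $D_0$. Suppose that $\Real D_0(x+i0)\ge0$ for almost all $0<x<q^2$. We will show that
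\begin{equation}
\int_{[0,q^2)}g\,d\rho\ge\int_{[0,q^2)}g\,d\rho_0\qquad\text{if }g\ge0\text{ and }\frac{g(x)}{q^2-x}\text{ is non-increasing.}
\label{eq_lemma}
\end{equation}
We may assume that $\Sigma\ne0$.

\paragraph{Resummation.} We have
\begin{equation}
D-D_0=D_0^2\,Y,\qquad Y\equiv\frac{\Sigma}{1-\Sigma D_0}=\frac{\Sigma D}{D_0}.
\end{equation}
The function $-1/Y=-1/\Sigma+D_0$ is Herglotz, so $Y$ is Herglotz. On the negative axis, $Y=\Sigma D/D_0$ is analytic and positive. By (S1), $Y$ is Stieltjes.

\paragraph{Factorization.} Let $\xi$ be the phase function of $D_0$ in Eq.~\eqref{eq_exp}. The condition $\Real D_0\ge0$ means that $\xi\le1/2$ on $(0,q^2)$. Define
\begin{equation}
V(z)=\exp\int_{q^2}^\infty dt\,\xi(t)\left(\frac{1}{t-z}-\frac{1}{t+1}\right),\qquad U=\frac{D_0^2}{V}.
\end{equation}
Then $U$ has the form of Eq.~\eqref{eq_exp}, with phase function $2\xi$ below $q^2$ and $\xi$ above it. This lies in $[0,1]$ everywhere, so $U$ is Stieltjes by (S2). The function $V$ is analytic and positive for real $x<q^2$, where
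\begin{equation}
\frac{V'(x)}{V(x)}=\int_{q^2}^\infty\frac{\xi(t)\,dt}{(t-x)^2}\le\frac{1}{q^2-x}.
\end{equation}
Hence $(q^2-x)V(x)$ is non-increasing. We have now written
\begin{equation}
\frac{D-D_0}{V}=UY
\label{eq_product}
\end{equation}
as a product of two Stieltjes functions.

\paragraph{Positivity.} The next step is a version of Lemma 2.1 of~\cite{gmm}, which we prove for completeness. Let $z=x+iy$ with $y>0$. For any real $b$,
\begin{equation}
\int_{-\infty}^bdx\,\Imag\frac{1}{t-z}=\frac\pi2+\arctan\frac{b-t}{y}\equiv\theta(t),
\end{equation}
which is positive and decreasing in $t$. Using partial fractions,
\begin{equation}
\int_{-\infty}^bdx\,\Imag\frac{1}{(t-z)(s-z)}=\frac{\theta(t)-\theta(s)}{s-t}\ge0 ,
\end{equation}
with the value $-\theta'(t)$ at $s=t$. The integral of the absolute value of this integrand is at most a constant times $(1+t)^{-1}(1+s)^{-1}$, so we may integrate against the measures of $U$ and $Y$. The constant terms of $U$ and $Y$ contribute positive multiples of $\theta$. Therefore
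\begin{equation}
\int_{-\infty}^bdx\,\Imag(UY)(x+iy)\ge0 .
\end{equation}

Now take $0<b<q^2$, not an atom of $\rho$ or $\rho_0$, and let $y\to0$. The contribution of $x<-1$ is $\OO(y)$. On $[-1,b]$ the factor $1/V$ is real analytic, so Stieltjes inversion applied to Eq.~\eqref{eq_product} gives
\begin{equation}
\int_{[0,b]}\frac{d\rho}{V}\ge\int_{[0,b]}\frac{d\rho_0}{V}.
\label{eq_cum}
\end{equation}
By taking limits in $b$, this extends to every interval in $[0,q^2)$ that starts at $0$.

Finally, $gV=[g/(q^2-x)]\,[(q^2-x)V]$ is non-negative and non-increasing. Each set $\{gV>\lambda\}$ is thus an interval starting at $0$. Applying Eq.~\eqref{eq_cum} to these sets and integrating over $\lambda>0$ proves Eq.~\eqref{eq_lemma}.

\subsection{Application to the photon}

Take $D=D_T$, with $\Sigma$ as in Eq.~\eqref{eq_kubo}, and set
\begin{equation}
D_0^{-1}=D_T^{-1}+\Sigma=K+R .
\end{equation}
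The function $-1/D_T$ is Herglotz, and its measure is the sum of the lepton and hadronic absorptive parts. Subtracting $\Sigma$ removes a part of the latter, leaving a non-negative measure. So $-1/D_0$ is Herglotz, and hence so is $D_0$. On the negative axis $D_0^{-1}>0$, so $D_0$ is Stieltjes by (S1).

The first inequality in Eq.~\eqref{eq_hyp} gives $\Real D_0\ge0$ for spacelike momenta. Applying Eq.~\eqref{eq_lemma} with $g=w/(2\omega)$ yields
\begin{equation}
\int_0^qd\omega\,w\Imag D_T\ge\int_0^qd\omega\,w\Imag D_0 .
\end{equation}
Since $0\le\Real K+R\le\Real K+M^2$, wherever $\gamma_T>0$ we also have
\begin{equation}
\Imag D_0=\frac{\gamma_T}{(\Real K+R)^2+\gamma_T^2}\ge\Imag D_* .
\end{equation}
Elsewhere $\Imag D_*=0$. This proves Eq.~\eqref{eq_major}.

\section{Lepton self-energies}
\label{app_lep}

The one-loop self-energies of a degenerate gas are standard~\cite{jancovici,bs,dgl}. Here we extract the properties used in the text.

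\subsection{Imaginary parts}
\label{app_imag}

Let $y$ be the mean of the initial and final energies of a lepton of mass $m$. For spacelike $Q$ and $\omega>0$,
\begin{equation}
\gamma_L=\frac{2\alpha}{q}\int dy\left(y^2-\frac{q^2}{4}\right),\qquad
\gamma_T=\frac{\alpha}{q}\int dy\left[(1-u^2)\left(y^2+\frac{q^2}{4}\right)-m^2\right].
\end{equation}
The range of integration is
\begin{equation}
\mu-\frac\omega2<y<\mu+\frac\omega2,\qquad y>\frac q2\sqrt{1+\frac{4m^2}{|Q^2|}} ,
\end{equation}
on which both integrands are non-negative. Increasing $m$ shrinks the range and does not increase the integrands, so $\gamma_\mu\le\gamma_e$ at equal $\mu$.

For $m=0$ and $q+\omega<2\mu$, the second restriction is automatic, and
\begin{equation}
\gamma_L=2\alpha u\left(\mu^2+\frac{\omega^2}{12}-\frac{q^2}{4}\right),\qquad
\gamma_T=\alpha u(1-u^2)\left(\mu^2+\frac{\omega^2}{12}+\frac{q^2}{4}\right).
\end{equation}
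DM kinematics gives $q+\omega\le2p$, so these expressions cover the whole allowed region when $p<\mu$.

\subsection{Real part}
\label{app_real}

For $q$ small compared with the Fermi momentum, a species with plasma frequency $\omega_\ell$ and Fermi velocity $v_F$ contributes
\begin{equation}
\Pi_\ell=\frac32\omega_\ell^2\left[\zeta^2+\frac{\zeta(1-\zeta^2)}{2}\left(\ln\left|\frac{1+\zeta}{1-\zeta}\right|-i\pi\Theta(1-\zeta)\right)\right],\qquad\zeta=\frac{u}{v_F}.
\label{eq_hdl}
\end{equation}
For $\zeta<1$, both terms in the real part are non-negative. For $\zeta>1$, the bracket equals $\int_0^1dc\,\zeta^2(1-c^2)/(\zeta^2-c^2)>0$. Thus $\Real K\ge|Q^2|>0$.

For ultra-relativistic electrons, $\frac32\omega_\ell^2=2a/\pi$, and positivity extends to all $q$. The medium term is
\begin{equation}
\Pi_\ell=2e^2\int_{k<\mu}\frac{d^3k}{(2\pi)^3k}\,\frac{(Q\cdot k)^2-Q^2k_\perp^2/2}{(Q\cdot k)^2-Q^4/4},
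\end{equation}
where $k_\perp$ is measured relative to $\mathbf q$. Performing the angular integral gives
\begin{align}
\Real\Pi_\ell={}&\frac{2a}{\pi}\left[u^2+u(1-u^2)\artanh u\right]\nonumber\\
&-\frac{\alpha|Q^2|}{8\pi}\left[J\!\left(\frac{2\mu+\omega}{q}\right)+J\!\left(\frac{|2\mu-\omega|}{q}\right)-2J(u)\right],
\end{align}
with
\begin{equation}
J(t)=\int_0^tdt'\left[(1+t'^2)\ln\left|\frac{1+t'}{1-t'}\right|-2t'\right].
\end{equation}
The function $J$ is non-negative and increasing, and grows as $\frac83\ln t$. The second line is therefore at least $-(\alpha/4\pi)|Q^2|J(1+2\mu/q)$. Together with the vacuum polarization, it changes the coefficient of $|Q^2|$ only by $\OO(\alpha)$ times a logarithm. The first line is non-negative, so $\Real K>0$.

We also need a bound on the modulus of Eq.~\eqref{eq_hdl} for $v_F=1$, namely
\begin{equation}
|\Pi_\ell|\le au .
\label{eq_mod}
\end{equation}
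This is equivalent to $r^2\le(\pi^2/4)u^2(2-u^2)$, where $r=u+(1-u^2)\artanh u$. The power series of $r$ gives $r\le u(2-2u^2/3)$. The difference $(2-2u^2/3)^2-(\pi^2/4)(2-u^2)$ is convex in $u^2$, and is negative at both $u=0$ and $u=1$, which proves the claim.

\subsection{Inhomogeneous media}
\label{app_inhom}

If the hadrons break translation or rotation invariance, the temporal gauge propagator is an operator $\mathcal D$. It satisfies
\begin{equation}
\frac{\mathcal D-\mathcal D^\dagger}{2i}=\mathcal D^\dagger\mathcal G\,\mathcal D,
\end{equation}
where $\mathcal G$ is the absorptive part of the self-energy. We have $\mathcal G\ge\mathcal G_\ell\ge0$, with $\mathcal G_\ell$ the lepton part. For uniform leptons, $\mathcal G_\ell$ is diagonal in plane waves $|n\rangle$, with eigenvalues $\gamma_T$ and $u^2\gamma_L$. Keeping one intermediate plane wave gives
\begin{equation}
\Imag\langle n|\mathcal D|n\rangle\ge\langle n|\mathcal G_\ell|n\rangle\,|\langle n|\mathcal D|n\rangle|^2 .
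\end{equation}
The diagonal elements are $D_T$ and $D_L/u^2$, so this is Eq.~\eqref{eq_passive}. Since $|D|^2$ is convex, the inequality survives averaging over directions and transverse polarizations. These averages are all that enter the rate for isotropically incident DM, and the averaged $D_T$ still has the form of Eq.~\eqref{eq_spec}. Our derivations therefore apply unchanged.

\section{Phase space integrals}
\label{app_ps}

\subsection{Lower bound}

We change variables using $dq\,q\,d\omega=du\,q^2dq$. With $y\equiv v-u$, the allowed region is
\begin{equation}
0<u<v,\qquad q=\frac{2Ey}{1-u^2}\,x,\qquad0<x<1 .
\end{equation}
In these variables,
\begin{equation}
A_T=4E^2\left[v^2-(u+yx)^2+\frac{2\delta y^2x^2}{1-u^2}\right],
\end{equation}
so that
\begin{equation}
\int_0^1dx\,x^6A_T\ge4E^2\left[\left(\frac{2}{63}+\frac{2\delta}{9}\right)y^2+\frac{uy}{28}\right].
\end{equation}
We have $\FF\ge|Q^2|/(m_X^2+4p^2)$, and Eq.~\eqref{eq_mod} gives $|K+M^2|\le M^2+4p^2+au$. Inserting these into Eq.~\eqref{eq_lower}, and dropping an overall factor $(1-u^2)^{-4}\ge1$, we obtain
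\begin{equation}
\Gamma_*\ge\frac{64\kappa^2g_\chi^2\,aE^7}{\pi^2v\,(m_X^2+4p^2)^2}\int_0^vdu\,\frac{\left(\frac{2}{63}+\frac{2\delta}{9}\right)uy^9+\frac{1}{28}u^2y^8}{(M^2+4p^2+au)^2}.
\end{equation}
Since $\int_0^v du\,uy^9=v^{11}/110$ and $\int_0^v du\,u^2y^8=v^{11}/495$, the numerator integrates to $(5+28\delta)v^{11}/13860$. Its two terms have mean values $u=v/6$ and $u=v/4$, with relative weights $(4+28\delta):1$. The overall mean is thus below $v/5$. Jensen's inequality, applied to the convex function $(M^2+4p^2+au)^{-2}$, gives Eq.~\eqref{eq_lowc}.

For Eq.~\eqref{eq_ratio}, we use $\Imag D_L\simeq2au^5/M^4$, $\Imag D_T\simeq au/M^4$ and $A_L\simeq4E^2$. The longitudinal counterpart of the numerator above is then $\frac27\int_0^vdu\,u^5y^7=\frac27v^{13}/10296$. Dividing by $(5+28\delta)v^{11}/13860$ gives the stated ratio.

\subsection{Upper bound}

The kernels $\FF^2A_i$ are largest at $\omega=0$, where
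\begin{equation}
\FF^2\le\frac{q^4}{m_X^4},\qquad A_L=4E^2-\delta q^2,\qquad A_T=4p^2+(2\delta-1)q^2 .
\end{equation}
By Eq.~\eqref{eq_mono}, the transverse kernel is at most $1-u^2$ times its value at $\omega=0$. This cancels the factor $1-u^2$ in $\gamma_T$. We may therefore use Eq.~\eqref{eq_log} with $a'=2a$ for the longitudinal mode and $a'=a$ for the transverse modes. Apart from the logarithm, the remaining integral is
\begin{equation}
\int_0^{2p}dq\,q^6\left(\frac{A_L}{2}+A_T\right)_{\omega=0}=\frac{256}{7}E^2p^7\left(1+\frac{4+21\delta}{9}v^2\right),
\end{equation}
which gives the prefactor in Eq.~\eqref{eq_upc}.

For the total rate, both logarithms are at most $\ln(1+\pi Nav/q^2)$. The weight above is a non-negative combination of $q^6(4p^2-q^2)$, $q^6$ and $q^8$. For each of these, $\langle q^{-2}\rangle\le9/(20p^2)$. Concavity of the logarithm, with $9\pi/20<3/2$, gives the first value of $L$ in Eq.~\eqref{eq_L}.

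For capture, we set $\lambda=0$ in Eq.~\eqref{eq_upper}. Since $W\le E-m_\chi$, and $\omega_0<E-m_\chi$ in a compact star, we have $\int_0^Wh\,d\omega/\omega\le1+\ln[(E-m_\chi)/\omega_0]$. This is the second value.

\end{document}
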